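\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[The one-sided maximal function in three dimensions]{Two-weight weak-type inequalities for the one-sided maximal function in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of weights for which the one-sided Hardy--Littlewood maximal operator on $\R^3$ is of weak type $(p,p)$, $1<p<\infty$. The one-sided Muckenhoupt condition, which gives the answer on the line and in the plane, was recently shown to be insufficient here. We prove that it can be replaced by two testing conditions on rectangles, one for the maximal operator and one for the backward averages. We also prove that neither condition can be omitted. Finally, we show that in dimension four and higher they are not sufficient, even when tested on all measurable sets.
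\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the two-weight, weak-type inequality for the one-sided maximal operator in three dimensions. We begin with the earlier work on this problem, starting from the two-sided case. Let $1<p<\infty$, let $(w,v)$ be a pair of weights, and set $\sigma=v^{1-p'}$. Muckenhoupt~\cite{Mu} proved that the Hardy--Littlewood maximal operator maps $L^p(v)$ into $L^{p,\infty}(w)$ exactly when
\[
\sup_Q |Q|^{-1}w(Q)^{\frac1p}\sigma(Q)^{\frac1{p'}}<\infty .
\]
Sawyer showed that the strong-type inequality is characterized instead by testing it on the functions $\sigma\chi_Q$~\cite{S82}. He also showed that the weak-type inequality for a fractional integral is characterized by testing the adjoint~\cite{S84}.

\medskip

We turn to one-sided operators. The forward and backward averages and the one-sided maximal operator on $\R^n$ are
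\[
A_h^{\pm}g(x)=\frac1{h^n}\int_{x\pm[0,h]^n}|g(y)|\,dy,
\qquad
M^+g(x)=\sup_{h>0}A_h^+g(x).
\]
The problem is to find all pairs for which $M^+$ maps $L^p(v)$ into $L^{p,\infty}(w)$. With $g=f\sigma$, this is the inequality
\begin{equation}\label{eq:weak}
\|M^+(f\sigma)\|_{L^{p,\infty}(w)}\le \cN\|f\|_{L^p(\sigma)} .
\end{equation}
We work with this form, and by a weight we mean a nonnegative, locally integrable function $w$ or $\sigma$. A necessary condition for \eqref{eq:weak} is
\[
[(w,\sigma)]_{A_p^+}=\sup_{a\in\R^n,\ h>0}h^{-n}\,w\bigl(a-[0,h]^n\bigr)^{\frac1p}\sigma\bigl(a+[0,h]^n\bigr)^{\frac1{p'}}<\infty .
\]
Sawyer~\cite{S86} proved that it is sufficient when $n=1$; see also~\cite{MOT}. Ombrosi~\cite{O} treated a dyadic variant in $\R^n$, and Forzani, Mart\'{\i}n-Reyes and Ombrosi~\cite{FMO} proved sufficiency when $n=2$. Berra~\cite{B} obtained the corresponding restricted weak-type results. There is also a parabolic theory, introduced by Kinnunen and Saari~\cite{KS}, in which only the time variable is one-sided. Its two-weight version is due to Cruz-Uribe and Myyryl\"ainen~\cite{CM} and to Kong, Yang, Yuan and Zhu~\cite{KYYZ}.

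The covering argument in~\cite{FMO} is planar, and the case $n\ge3$ was left open. Recently Wang~\cite{W} proved that the $A_p^+$ condition is not sufficient for any $n\ge3$ and $p>1$. He also reports an unpublished counterexample of Ombrosi and Nazarov for $p=1$. To our knowledge, no substitute for the $A_p^+$ condition has been found in any dimension $n\ge3$.

\medskip

Our main result solves the problem when $n=3$. Let $\cN$ be the best constant in \eqref{eq:weak}. Let $\cT$ and $\cT^*$ be the best constants in
\begin{align}
\|M^+(\sigma\chi_P)\|_{L^{p,\infty}(w)}&\le \cT\,\sigma(P)^{\frac1p},\label{eq:T}\\
\|A_h^-(w\chi_P)\|_{L^{p'}(\sigma)}&\le \cT^*\,w(P)^{\frac1{p'}},\label{eq:Tstar}
\end{align}
where $h>0$ and $P$ ranges over the bounded rectangles with sides parallel to the axes.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and let $w,\sigma$ be weights on $\R^3$. Then \eqref{eq:weak} holds if and only if \eqref{eq:T} and \eqref{eq:Tstar} hold. More precisely, there is a constant $C=C(p)$ such that
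\[
\max\{\cT,\cT^*/p'\}\le \cN\le C(\cT+\cT^*).
\]
\end{theorem}

\begin{remark}
The lower bound holds in every dimension. Taking $P=a-[0,h]^n$ and $A_{2h}^-$ in \eqref{eq:Tstar} gives $[(w,\sigma)]_{A_p^+}\le2^n\cT^*$. Hence for $n\le2$ the same characterization follows from~\cite{S86,FMO}.
\end{remark}

Our second result shows that both conditions are needed, and that three is the largest dimension in which they suffice. It concerns two stronger hypotheses:
\begin{align}
\int_{\R^n}A_h^+(f\sigma)^p\,w&\le C\int_{\R^n}|f|^p\,\sigma
&&\text{for all $f$ and all $h>0$},\label{eq:A}\\
\int_{\R^n}M^+(\sigma\chi_E)^p\,w&\le C\sigma(E)
&&\text{for all measurable sets $E$}.\label{eq:B}
\end{align}
By duality, \eqref{eq:A} implies \eqref{eq:Tstar}. By Chebyshev's inequality, \eqref{eq:B} implies \eqref{eq:T}. In both cases $P$ may be any measurable set.

\begin{theorem}\label{thm:examples}
Let $1<p<\infty$. In each of the following cases there are weights $w\le1\le\sigma$ on $\R^n$ for which \eqref{eq:weak} fails:
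\begin{enumerate}
\item[(a)] $n\ge3$ and \eqref{eq:A} holds;
\item[(b)] $n\ge3$ and \eqref{eq:B} holds;
\item[(c)] $n\ge4$ and both \eqref{eq:A} and \eqref{eq:B} hold.
\end{enumerate}
\end{theorem}

\begin{remark}
Wang's counterexample is built from blocks that each involve one scale. Part (a) exhibits a second obstruction, which no single scale detects. For this pair even the restricted inequality $w(\{M^+\chi_E>\lambda\})\le C\lambda^{-p}v(E)$ fails, so Berra's planar theorem does not extend to $n\ge3$. Part (b) shows that a Sawyer-type testing condition for $M^+$ alone does not give even the weak-type inequality.
\end{remark}

\begin{remark}
We do not characterize \eqref{eq:weak} for $n\ge4$, and we do not treat $p=1$. We also do not know whether it is enough to test on cubes in Theorem~\ref{thm:main}.
\end{remark}

Our proof adapts two devices from~\cite{CM}. The first is to replace a one-sided operator by finitely many dyadic models in which each cell is paired with its forward neighbor. The second is the covering argument developed there from~\cite{FMO}: among sets with comparable averages, the small ones that cross the boundary of a large one lie in a thin layer and carry little mass. In~\cite{CM} only boundedly many selected sets of a given size meet a given cell. This is false for $M^+$ on $\R^3$. Our main observation is that the sets in one cell that cross a given face have nested traces, so the boundary estimate survives. After a small part of each set is discarded, sets of different sizes are nested. The interaction within one scale is then controlled by \eqref{eq:Tstar}, and the interaction between scales by \eqref{eq:T}.

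The paper has three further sections. In Section~\ref{sec:lattices} we define the dyadic models and prove the covering lemmas. In Section~\ref{sec:weak} we prove Theorem~\ref{thm:main}; the estimate for a single scale follows Sawyer's treatment of the two-dimensional Hardy operator~\cite{S85}. In Section~\ref{sec:examples} we prove Theorem~\ref{thm:examples}, using Wang's idea of placing a discrete Hardy operator on parallel hyperplanes.

\section{forward dyadic lattices}\label{sec:lattices}

We write $x\le y$ if $x_j\le y_j$ for all $j$. The sidelength of a cube $Q$ is $l(Q)$, and $w(E)=\int_Ew$. In this section and the next, $n=3$ and constants $C$ depend only on $p$. We use the quasinorm $\|g\|_{L^{p,\infty}(w)}=\sup_{\lambda>0}\lambda\, w(\{|g|>\lambda\})^{1/p}$ and Kolmogorov's inequality
\begin{equation}\label{eq:kolm}
\int_E|g|\,w\le p'\|g\|_{L^{p,\infty}(w)}w(E)^{\frac1{p'}} .
\end{equation}

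Consider the eight dyadic lattices
\[
\cD^t=\bigl\{2^k\bigl([0,1)^3+m+(-1)^kt\bigr):k\in\Z,\ m\in\Z^3\bigr\},\qquad t\in\{0,\tfrac13\}^3 .
\]
Every closed cube of sidelength $h$ lies in a cube of sidelength at most $6h$ from one of these lattices (see, e.g.,~\cite[proof of Theorem~1.10]{HP}).

\begin{definition}
Fix one of these lattices $\cD$ and a direction $i\in\{1,2,3\}$. For $Q\in\cD$, let $Q^-$ and $Q^+$ be the lower and upper halves of $Q$ in the $i$th variable. For $\cQ\subset\cD$ define
\[
N_{\cQ}g(x)=\sup_{Q\in\cQ:\ x\in Q^-}\frac1{|Q|}\int_{\{y\in Q^+:\ y\ge x\}}|g(y)|\,dy,
\]
where the supremum of the empty set is $0$. Let $\cN_{\cQ}$ be the best constant in \eqref{eq:weak} with $N_{\cQ}$ in place of $M^+$. The family $\cQ$ is separated if it is finite and any two distinct sidelengths in it differ by a factor of at least $16$.
\end{definition}

If $\cQ$ is finite, then $\cN_{\cQ}<\infty$ by H\"older's inequality.

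\begin{lemma}\label{lem:reduction}
We have $\cN\le C\sup\cN_{\cQ}$, where the supremum is over the eight lattices, the three directions and all separated families.
\end{lemma}

\begin{proof}
Given $x$ and $h$, choose a lattice $\cD$ and $Q_0\in\cD$ with $x+[0,h]^3\subset Q_0$ and $l(Q_0)\le6h$. Let $y\in x+[0,h]^3$, $y\ne x$, and let $Q\subset Q_0$ be the smallest cube of $\cD$ that contains $x$ and $y$. These points lie in different children of $Q$ and $x\le y$. Hence $x\in Q^-$ and $y\in Q^+$ for some direction.

The dyadic subcubes of $Q_0$ that contain $x$ have total volume $\frac87|Q_0|$. Therefore $A_h^+g(x)$ is at most $\frac87\cdot 6^3$ times the sum of $N_{\cD}g(x)$ over the three directions. Now split each lattice into four classes according to $\log_2l(Q)$ modulo $4$. Each class is an increasing union of separated families, so the claim follows by monotone convergence.
\end{proof}

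Permuting the coordinates does not change $\cT$ or $\cT^*$. So from now on we fix a lattice, the direction $i=3$ and a separated family $\cQ$.

\begin{definition}
A corner $R$ consists of a cube $Q_R=I_1\times I_2\times I_3\in\cQ$ and a vertex $z^R\in I_1\times I_2$. Its upper and lower parts are the rectangles
\[
R^+=\{y\in Q_R^+:y_1\ge z_1^R,\ y_2\ge z_2^R\},\qquad
R^-=\{x\in Q_R^-:x_1\le z_1^R,\ x_2\le z_2^R\}.
\]
Given a weight $\mu$ and $\lambda>0$, a $(\mu,\lambda)$-family is a finite family $\cR$ of corners such that $\mu(R^+)=\lambda|Q_R|$ for all $R\in\cR$.
\end{definition}

Note that
\begin{equation}\label{eq:sees}
R^+\subset\{y\in Q_R^+:y\ge x\}\subset x+[0,l(Q_R)]^3\qquad\text{for all }x\in R^-.
\end{equation}

\begin{lemma}\label{lem:level}
Let $\mu$ be a weight and $\lambda>0$.
\begin{enumerate}
\item[(i)] If $\mu(R^+)>\lambda|Q_R|$, then there is a corner $S$ with $Q_S=Q_R$, $S^+\subset R^+$, $S^-\supset R^-$ and $\mu(S^+)=\lambda|Q_S|$.
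\item[(ii)] We have $w(\{N_{\cQ}\mu>\lambda\})\le\sup w\bigl(\bigcup_{R\in\cR}R^-\bigr)$, where the supremum is over all $(\mu,\lambda)$-families.
\end{enumerate}
\end{lemma}

\begin{proof}
As $z_1^R$ increases to the right endpoint of $I_1$, the set $R^-$ grows and $\mu(R^+)$ decreases continuously to $0$. This gives (i). If $N_{\cQ}\mu(x)>\lambda$, then by continuity $x\in R^-$ for some corner with a rational vertex and $\mu(R^+)>\lambda|Q_R|$. There are countably many such corners, so (ii) follows from (i) and monotone convergence.
\end{proof}

The next lemma is the boundary estimate on which the proof rests.

\begin{lemma}\label{lem:boundary}
Let $\cR$ be a $(\mu,\lambda)$-family. Then there are sets $F_R\subset R^+$, $R\in\cR$, such that
\begin{enumerate}
\item[(i)] $\mu(R^+\setminus F_R)\le\frac2{15}\mu(R^+)$;
\item[(ii)] if $S\in\cR$, $l(Q_S)<l(Q_R)$ and $S^+\cap F_R\ne\emptyset$, then $S^+\subset R^+$.
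\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R$ and let $l=l(Q_R)$. Say that $S\in\cR$ crosses $R$ if $l(Q_S)<l$ and $S^+$ meets $R^+$ without being contained in it. Let $F_R$ be the set that remains when we remove from $R^+$ every $S^+$ such that $S$ crosses $R$. Then (ii) holds.

Suppose that $S$ crosses $R$. Since $Q_R^+$ is a union of children of $Q_R$, we have $Q_S\subset Q_R^+$. Since $S^+\not\subset R^+$, we have $z_j^S<z_j^R$ for some $j\in\{1,2\}$; we then say that $S$ has type $j$. Since $S^+$ meets $R^+$, the cube $Q_S$ meets the plane $\{y_j=z_j^R\}$. For a given $j$ and a given sidelength $l'$, there are at most $(l/l')^2$ such cubes.

Fix one such cube $Q$ and let $j=1$. Among the crossing corners of type $1$ with $Q_S=Q$, let $S_0$ have the smallest $z_2^S$. Each of these corners satisfies
\[
S^+\cap R^+\subset\{y\in Q^+:y_1\ge z_1^R,\ y_2\ge z_2^{S_0}\}\subset S_0^+ .
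\]
So, however many there are, together they remove at most $\mu(S_0^+)=\lambda|Q|$ from $R^+$. The case $j=2$ is symmetric. We now sum over the sidelengths $l'<l$ that occur in $\cQ$. Since $\cQ$ is separated,
\[
\mu(R^+\setminus F_R)\le 2\sum_{l'}\Bigl(\frac l{l'}\Bigr)^2\lambda(l')^3
\le2\lambda l^3\sum_{m=1}^\infty16^{-m}=\frac2{15}\mu(R^+).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:selection}
Every $(\mu,\lambda)$-family $\cR$ has a subfamily $\cS$ such that
\begin{enumerate}
\item[(i)] for each $R\in\cR$ there is $S\in\cS$ with $\mu(R^+\cap S^+)>\frac14\mu(R^+)$;
\item[(ii)] $\sum_{S\in\cS}\mu(S^+)\le3\mu\bigl(\bigcup_{S\in\cS}S^+\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $\cR$ in order of nonincreasing $l(Q_R)$. Select $R$ if $\mu(R^+\cap S^+)\le\frac14\mu(R^+)$ for every $S$ selected before it. Then (i) holds.

Fix $S\in\cS$ and consider the other corners $R\in\cS$ with $Q_R=Q_S$. Since $\mu(R^+)=\mu(S^+)$, they all satisfy $\mu(R^+\cap S^+)\le\frac14\mu(S^+)$. In particular $R^+\not\subset S^+$, so $z_1^R\le z_1^S$ or $z_2^R\le z_2^S$. In the first case $R^+\cap S^+=S^+\cap\{y_2\ge z_2^R\}$, and these sets are nested. The same is true in the second case. Hence these corners cover at most half of the $\mu$-measure of $S^+$.

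Let $G_S$ be the part of $F_S$ that they do not cover, with $F_S$ as in Lemma~\ref{lem:boundary}. Then
\[
\mu(G_S)\ge\bigl(1-\tfrac12-\tfrac2{15}\bigr)\mu(S^+)\ge\tfrac13\mu(S^+).
\]
If $R\in\cS$ and $l(Q_R)<l(Q_S)$, then $R^+\not\subset S^+$ by the selection rule, so $R^+$ is disjoint from $F_S$. Distinct cubes of the same size are disjoint. Thus $G_S$ is disjoint from $R^+$ for every other $R\in\cS$ with $l(Q_R)\le l(Q_S)$. The sets $G_S$ are therefore pairwise disjoint, and (ii) follows.
\end{proof}

\section{weak-type estimates}\label{sec:weak}

This section contains the proof of Theorem~\ref{thm:main}. We first draw one consequence from each testing condition, and we write $\|f\|_p$ for $\|f\|_{L^p(\sigma)}$. The first lemma passes from single rectangles to unions of corners.

\begin{lemma}\label{lem:carleson}
Let $\lambda>0$, and let $\cR$ be a finite family of corners with $\sigma(R^+)>\lambda|Q_R|$. Then
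\[
w\Bigl(\bigcup_{R\in\cR}R^-\Bigr)\le3\Bigl(\frac{4\cT}{\lambda}\Bigr)^p\sigma\Bigl(\bigcup_{R\in\cR}R^+\Bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:level}(i) we may replace $\cR$ by a $(\sigma,\lambda)$-family. Let $\cS$ be the subfamily from Lemma~\ref{lem:selection}. For each $R\in\cR$ there is $S\in\cS$ such that, by \eqref{eq:sees},
\[
M^+(\sigma\chi_{S^+})(x)\ge\frac{\sigma(R^+\cap S^+)}{|Q_R|}>\frac\lambda4\qquad\text{for all }x\in R^- .
\]
Hence \eqref{eq:T} gives $w(\bigcup_R R^-)\le(4\cT/\lambda)^p\sum_{S\in\cS}\sigma(S^+)$. Now apply Lemma~\ref{lem:selection}(ii).
\end{proof}

The second lemma concerns a single cube. It is a weak-type estimate for a two-dimensional Hardy operator, and we prove it by the staircase method of~\cite{S85}.

\begin{lemma}\label{lem:single}
For every $Q\in\cQ$ we have $\cN_{\{Q\}}\le C\cT^*$.
\end{lemma}

\begin{proof}
Write $H=N_{\{Q\}}$ and $K=\cN_{\{Q\}}<\infty$. Fix a nonnegative $f\in L^p(\sigma)$ and let $\mu=f\sigma$. Let $R_1,\dots,R_m$ be a $(\mu,1)$-family of corners of $Q$, with vertices $(s_k,t_k)$. We will estimate $w(\bigcup_kR_k^-)$. Discarding a corner whose vertex lies below another vertex does not change this union. So we may assume that $s_1<\dots<s_m$ and $t_1>\dots>t_m$.

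Set $k_1=1$, and let $k_{j+1}$ be the first $k>k_j$ with $\mu(R_{k_j}^+\cap R_k^+)\le\frac12|Q|$. When there is no such $k$, set $k_{j+1}=m+1$ and stop. Put $(s_{m+1},t_{m+1})=(+\infty,-\infty)$ and $R_{m+1}^+=\emptyset$. Let $P_j$ be the corner of $Q$ with vertex $(s_{k_{j+1}-1},t_{k_j})$, and let
\[
U_j=\{y\in Q^+:s_{k_j}\le y_1<s_{k_{j+1}}\}\cup\{y\in Q^+:t_{k_{j+1}}\le y_2<t_{k_j}\}.
\]
Then $\sum_j\chi_{U_j}\le2$. Also $P_j^+=R_{k_j}^+\cap R_{k_{j+1}-1}^+$, so $\mu(P_j^+)>\frac12|Q|$.

If $k_j\le k<k_{j+1}$, then $R_k^-\subset P_j^-$ and $R_k^+\setminus U_j\subset R_{k_j}^+\cap R_{k_{j+1}}^+$. Hence $\mu(R_k^+\cap U_j)\ge\frac12|Q|$, and so
\begin{equation}\label{eq:strip}
H(\mu\chi_{U_j})\ge\tfrac12\quad\text{on }R_k^-,\qquad k_j\le k<k_{j+1}.
\end{equation}
Since $H\le A^+_{l(Q)}$, Fubini's theorem, H\"older's inequality and \eqref{eq:Tstar} give
\begin{equation}\label{eq:stair}
\begin{aligned}
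w\Bigl(\bigcup_kR_k^-\Bigr)
&\le2\sum_j\int_{P_j^-}A^+_{l(Q)}(\mu\chi_{U_j})\,w
=2\sum_j\int_{U_j}fA^-_{l(Q)}(w\chi_{P_j^-})\,\sigma\\
&\le2\cT^*\sum_j\|f\chi_{U_j}\|_p\,w(P_j^-)^{\frac1{p'}}
\le4\cT^*\|f\|_p\Bigl(\sum_jw(P_j^-)\Bigr)^{\frac1{p'}} .
\end{aligned}
\end{equation}

Suppose that $x$ lies in exactly $r\ge1$ of the sets $P_j^-$. Then $H\mu(x)>\frac12$. Let $j_0$ be the first of the corresponding indices, and let $j$ be any other one. Then $x_1\le s_{k_{j_0+1}-1}\le s_{k_j}$ and $x_2\le t_{k_j}$, so $x\in R_{k_j}^-$. Summing \eqref{eq:strip} over these $j$ gives $\frac12(r-1)\le2H\mu(x)$. Thus $r\le6H\mu(x)$, and by \eqref{eq:kolm},
\[
\sum_jw(P_j^-)\le6\int_{\{H\mu>1/2\}}H\mu\;w\le CK^p\|f\|_p^p .
\]
Combining this with \eqref{eq:stair} and Lemma~\ref{lem:level}(ii), we get
\[
w(\{H\mu>1\})\le C\cT^*K^{p-1}\|f\|_p^p .
\]
By homogeneity $K^p\le C\cT^*K^{p-1}$, and the claim follows because $K$ is finite.
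\end{proof}

We repeat the statement of the main theorem before proving it.

\begin{theorem*}(Theorem~\ref{thm:main})
Let $1<p<\infty$ and let $w,\sigma$ be weights on $\R^3$. Then there is a constant $C=C(p)$ such that
\[
\max\{\cT,\cT^*/p'\}\le \cN\le C(\cT+\cT^*).
\]
\end{theorem*}

\begin{proof}
Taking $f=\chi_P$ in \eqref{eq:weak} gives $\cT\le\cN$. For $f\ge0$, Fubini's theorem and \eqref{eq:kolm} give
\[
\int fA_h^-(w\chi_P)\,\sigma=\int_PA_h^+(f\sigma)\,w\le p'\cN\|f\|_p\,w(P)^{\frac1{p'}} .
\]
Hence $\cT^*\le p'\cN$ by duality.

For the upper bound, assume that $\cT$ and $\cT^*$ are finite. By Lemma~\ref{lem:reduction} it is enough to estimate $\cN_{\cQ}$, which is finite. Fix a nonnegative $f\in L^p(\sigma)$, let $\mu=f\sigma$, and let $\cR$ be a $(\mu,1)$-family. Choose pairwise disjoint sets $E_R\subset R^-$ whose union is $\bigcup_RR^-$, and put
\[
W=\sum_{R\in\cR}w(E_R),\qquad c_R=\frac{w(E_R)}{|Q_R|}.
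\]
We may assume that $W>0$. With $F_R$ as in Lemma~\ref{lem:boundary}, define
\[
u=\sum_{R\in\cR}c_R\chi_{R^+},\qquad
u_Q=\sum_{R:\,Q_R=Q}c_R\chi_{R^+},\qquad
g=\sum_{R\in\cR}c_R\chi_{F_R}.
\]
Lemma~\ref{lem:boundary}(i) gives
\begin{equation}\label{eq:W}
W=\sum_Rc_R\,\mu(R^+)\le2\sum_Rc_R\,\mu(F_R)\le2\|g\|_{p'}\|f\|_p .
\end{equation}

To estimate $\|g\|_{p'}$, we first bound $u$ and $u_Q$. For $\varphi\ge0$, by \eqref{eq:sees} and \eqref{eq:kolm},
\[
\int u\varphi\,\sigma\le\sum_R\int_{E_R}N_{\cQ}(\varphi\sigma)\,w\le p'\cN_{\cQ}\|\varphi\|_pW^{\frac1{p'}} .
\]
The same computation applies to each $u_Q$, with $\cN_{\{Q\}}$ in place of $\cN_{\cQ}$ and $\sum_{Q_R=Q}w(E_R)$ in place of $W$. By duality and Lemma~\ref{lem:single},
\begin{equation}\label{eq:u}
\|u\|_{p'}\le p'\cN_{\cQ}W^{\frac1{p'}},\qquad
\sum_{Q\in\cQ}\|u_Q\|_{p'}^{p'}\le C(\cT^*)^{p'}W .
\end{equation}

Next we expand $g^{p'}$ by scales, as is usual for positive dyadic operators (cf.~\cite{COV}). Fix $y$, and let $Q_1\supsetneq Q_2\supsetneq\cdots$ be the cubes of $\cQ$ that contain it. Set
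\[
a_k=\sum_{R:\,Q_R=Q_k}c_R\chi_{F_R}(y)\le u_{Q_k}(y),\qquad b_k=\sum_{i<k}a_i .
\]
By the mean value theorem,
\[
g(y)^{p'}=\sum_k\bigl((b_k+a_k)^{p'}-b_k^{p'}\bigr)\le C\sum_k\bigl(a_k^{p'}+a_kb_k^{p'-1}\bigr).
\]
Suppose that $Q_R=Q_k$ and $y\in F_R$. Every corner $S$ that contributes to $b_k$ has $y\in F_S\cap R^+$ and $l(Q_R)<l(Q_S)$. So $R^+\subset S^+$ by Lemma~\ref{lem:boundary}(ii). It follows that $b_k\le m_R$, where $m_R=\inf_{R^+}u$. Therefore
\[
g^{p'}\le C\sum_{Q\in\cQ}u_Q^{p'}+C\sum_{R\in\cR}c_R\,m_R^{p'-1}\chi_{R^+}.
\]
Integrating against $\sigma$ and using \eqref{eq:u}, we obtain
\begin{equation}\label{eq:g}
\|g\|_{p'}^{p'}\le C(\cT^*)^{p'}W+C\int\Phi\,w,
\qquad
\Phi=\sum_{R\in\cR}m_R^{p'-1}\frac{\sigma(R^+)}{|Q_R|}\chi_{E_R}.
\end{equation}

It remains to estimate $\Phi$. Fix $\lambda>0$ and $j\in\Z$, and consider the corners $R$ such that $2^j<m_R\le2^{j+1}$ and $\Phi>\lambda$ on the nonempty set $E_R$. They satisfy
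\[
R^+\subset\{u>2^j\},\qquad \sigma(R^+)>\lambda\,2^{-(j+1)(p'-1)}|Q_R| .
\]
Apply Lemma~\ref{lem:carleson} to this family and sum over $j$. Since $(p'-1)p=p'$,
\[
w(\{\Phi>\lambda\})\le C\frac{\cT^p}{\lambda^p}\sum_{j\in\Z}2^{jp'}\sigma(\{u>2^j\})
\le C\frac{\cT^p}{\lambda^p}\|u\|_{p'}^{p'} .
\]
The function $\Phi$ vanishes outside a set of $w$-measure $W$. So \eqref{eq:kolm} and \eqref{eq:u} give
\[
\int\Phi\,w\le C\cT\|u\|_{p'}^{p'-1}W^{\frac1{p'}}\le C\cT\cN_{\cQ}^{p'-1}W .
\]
Inserting this in \eqref{eq:g} and then in \eqref{eq:W}, we find that
\[
W^{\frac1p}\le C\bigl((\cT^*)^{p'}+\cT\cN_{\cQ}^{p'-1}\bigr)^{\frac1{p'}}\|f\|_p .
\]
By Lemma~\ref{lem:level}(ii) and homogeneity,
\[
\cN_{\cQ}^{p'}\le C(\cT^*)^{p'}+C\cT\cN_{\cQ}^{p'-1}.
\]
Since $\cN_{\cQ}$ is finite, we conclude that $\cN_{\cQ}\le C(\cT+\cT^*)$.
\end{proof}

\section{counterexamples}\label{sec:examples}

We now prove Theorem~\ref{thm:examples}. In this section constants may depend on $p$ and $n$. Wang~\cite{W} placed the two measures of a discrete Hardy operator on parallel planes, and then summed translates of such blocks. We follow this scheme, but we let the distance between the planes depend on the point.

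\begin{definition}
A model consists of finite sets $X,Y\subset\Z^{n-1}$, positive masses $w_a$ $(a\in X)$ and $\sigma_b$ $(b\in Y)$, and lengths $l_a\in\{2^k:k\in\Z\}$ $(a\in X)$. Its operator is
\[
T\varphi(a)=l_a^{-n}\sum_{b\in Y:\ b\ge a}\varphi_b\sigma_b,\qquad a\in X.
\]
We write $\|T\|$ for its norm from $\ell^p(\sigma)$ to $\ell^{p,\infty}(w)$.
\end{definition}

The discrete forms of \eqref{eq:A} and \eqref{eq:B} are
\begin{align}
\sum_{a:\,l_a=l}T\varphi(a)^pw_a&\le K\sum_b\varphi_b^p\sigma_b&&\text{for all $l$ and all $\varphi\ge0$},\label{eq:Ad}\\
\sum_aT\varphi(a)^pw_a&\le K\sum_b\varphi_b\sigma_b&&\text{for all $0\le\varphi\le1$}.\label{eq:Bd}
\end{align}

\begin{lemma}\label{lem:transfer}
Suppose that a sequence of models satisfies $\|T_m\|\to\infty$. Then there are weights $w\le1\le\sigma$ on $\R^n$ for which \eqref{eq:weak} fails, with the following properties. If the models satisfy \eqref{eq:Ad} with a uniform constant, then \eqref{eq:A} holds. If they satisfy \eqref{eq:Bd} with a uniform constant, then \eqref{eq:B} holds.
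\end{lemma}

\begin{proof}
Consider one model. For a small $\varepsilon>0$ define the cubes
\[
X_a=\varepsilon\bigl(2a+(0,1)^{n-1}\bigr)\times(-l_a-\varepsilon,-l_a),\qquad
Y_b=\varepsilon\bigl(2b+(1,2)^{n-1}\bigr)\times(0,\varepsilon).
\]
Let $w_m$ spread the mass $w_a$ uniformly over each $X_a$, and let $\sigma_m$ spread the mass $\sigma_b$ uniformly over each $Y_b$. For $x\in X_a$ and $y\in Y_b$, we have $x\le y$ if and only if $a\le b$. In that case $y_n-x_n>l_a$ and, if $\varepsilon$ is small enough, $y\in x+[0,2l_a]^n$.

Let $f\ge0$ and let $\varphi_b$ be its average over $Y_b$. Then for $x\in X_a$,
\[
A_h^+(f\sigma_m)(x)\le\chi_{\{h>l_a\}}\Bigl(\frac{l_a}h\Bigr)^nT\varphi(a),
\qquad
2^{-n}T\varphi(a)\le M^+(f\sigma_m)(x)\le T\varphi(a).
\]
Thus the pair $(w_m,\sigma_m)$ has $\cN\ge2^{-n}\|T_m\|$. If \eqref{eq:Bd} holds, the pair satisfies \eqref{eq:B} with constant $K$. If \eqref{eq:Ad} holds, then Jensen's inequality and a geometric sum over $l<h$ give \eqref{eq:A} with constant $2K$. None of these constants changes when we replace the pair by $(\alpha w_m,\alpha^{1-p'}\sigma_m)$, so we may assume that $w_m\le1$.

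Translate the $m$th pair by $(c_m,-c_m,0,\dots,0)$. Choose $c_m\to\infty$ so fast that points in the supports of different pairs are never comparable. Put $w=\sum_mw_m$ and $\sigma=1+\sum_m\sigma_m$. On the support of $w_m$,
\[
A_h^+(f\sigma)\le A_h^+(f\sigma_m)+M^+f .
\]
Since $w\le1\le\sigma$ and $M^+$ is bounded on $L^p(dx)$, summing over $m$ gives \eqref{eq:A} or \eqref{eq:B}, as required. Finally, if $\tilde f=f\sigma_m/\sigma$, then $\tilde f\sigma=f\sigma_m$ and $\|\tilde f\|_{L^p(\sigma)}\le\|f\|_{L^p(\sigma_m)}$. Hence the pair $(w,\sigma)$ has $\cN\ge2^{-n}\|T_m\|$ for every $m$.
\end{proof}

\begin{theorem*}(Theorem~\ref{thm:examples})
Let $1<p<\infty$. There are weights $w\le1\le\sigma$ on $\R^n$ for which \eqref{eq:weak} fails and {\rm(a)} \eqref{eq:A} holds, if $n\ge3$; {\rm(b)} \eqref{eq:B} holds, if $n\ge3$; {\rm(c)} both hold, if $n\ge4$.
\end{theorem*}

\begin{proof}
In each case we construct a model for every $m\ge1$ and apply Lemma~\ref{lem:transfer}. Let $B=2^n$. Coordinates of $\Z^{n-1}$ that we do not specify are zero.

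\smallskip
(a) Index $Y$ by the integers $0\le b<B^m$, placed at $(b,-b)$, with $\sigma_b=1$. Index $X$ by the $B$-adic blocks $J$ of these integers. A block with $\#J=B^k$, $0\le k\le m$, is placed at $(\min J,-\max J)$ and has $w_J=B^k$ and $l_J=2^k$.

Then $T\varphi(J)$ is the mean of $\varphi$ over $J$, so \eqref{eq:Ad} holds with $K=1$. For $\varphi=1$ we have $T\varphi=1$, $\sum_Jw_J=(m+1)B^m$ and $\sum_b\sigma_b=B^m$. Hence $\|T\|\ge(m+1)^{1/p}$. For this $\varphi$, the function $f\sigma_m$ in the proof of Lemma~\ref{lem:transfer} is a multiple of a characteristic function. So the restricted weak-type inequality also fails.

\smallskip
(b) This model is of the kind used in~\cite{S85,W}. Let $Z=\{0,\dots,2^m-1\}$. For the dyadic blocks $I\subset Z$ put $s_I=(\#I)^{1-p'}$, and define
\[
S\varphi(k)=\sum_{I\ni k}s_I\varphi_I,\qquad k\in Z.
\]
The numbers $s_I$ decrease geometrically along the blocks that contain $k$, and $s_I\le1$. So by H\"older's inequality,
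\begin{equation}\label{eq:S1}
S\varphi(k)^p\le C\sum_Is_I\varphi_I^p\qquad\text{for all $k$ and all }\varphi\ge0.
\end{equation}
We claim that
\begin{equation}\label{eq:S2}
\sum_{k\in Z}S\varphi(k)^p\le C\sum_Is_I\varphi_I\qquad\text{for all }0\le\varphi\le1.
\end{equation}
The left side is convex in $\varphi$ and the right side is linear, so we may assume that $\varphi$ takes only the values $0$ and $1$. If $S\varphi(k)\ne0$, then $S\varphi(k)\le Cs_I$, where $I$ is the smallest block containing $k$ with $\varphi_I=1$. Since $(\#I)s_I^p=s_I$, this proves \eqref{eq:S2}. On the other hand, the choice $\psi_I=1/s_I$ gives
\begin{equation}\label{eq:S3}
S\psi(k)=m+1,\qquad \sum_Is_I\psi_I^p=\sum_I\#I=(m+1)2^m .
\end{equation}

Now index $X$ by $k\in Z$, placed at $(k,-k)$, with $w_k=l_k=1$. Index $Y$ by the blocks $I$, placed at $(\max I,-\min I)$, with $\sigma_I=s_I$. Then $T=S$. Thus \eqref{eq:Bd} follows from \eqref{eq:S2}, and $\|T\|\ge(m+1)^{1/p'}$ by \eqref{eq:S3}.

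\smallskip
(c) We use the extra coordinate to move each $k\in Z$ to its own scale. Let $\mathcal J_k$ be the partition of $[0,1)$ into $B^k$ equal half-open intervals, and let $D=B^{2^m}$. Index $X$ by the pairs $(k,J)$ with $k\in Z$ and $J\in\mathcal J_k$. Index $Y$ by the pairs $(I,J')$, where $I\subset Z$ is a dyadic block and $J'\in\mathcal J_{\max I}$. Place them at the points
\[
(D\inf J,\,-D\sup J,\,-k)\qquad\text{and}\qquad(D\inf J',\,-D\sup J',\,-\min I),
\]
respectively. Distinct pairs in $X$, or in $Y$, give distinct points. Set
\[
w_{(k,J)}=|J|,\qquad l_{(k,J)}=2^{-k},\qquad \sigma_{(I,J')}=s_I|J'| .
\]
The first point lies below the second exactly when $J'\subset J$ and $\min I\le k$. The inclusion forces $k\le\max I$. So this happens exactly when $J'\subset J$ and $k\in I$.

Given $\varphi\ge0$ on $Y$ and $t\in[0,1)$, let $\varphi^t_I=\varphi_{(I,J')}$, where $J'$ is the interval of $\mathcal J_{\max I}$ that contains $t$. Since $l_{(k,J)}^{-n}=|J|^{-1}$, we have
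\[
T\varphi(k,J)=\frac1{|J|}\int_JS\varphi^t(k)\,dt,
\qquad
\sum_{b\in Y}\varphi_b^r\sigma_b=\int_0^1\sum_Is_I(\varphi_I^t)^r\,dt\quad(r>0).
\]
By Jensen's inequality, for each $k$,
\[
\sum_{J\in\mathcal J_k}T\varphi(k,J)^p\,w_{(k,J)}\le\int_0^1S\varphi^t(k)^p\,dt .
\]
Each length corresponds to at most one $k$, so \eqref{eq:S1} gives \eqref{eq:Ad}. Summing over $k$ and using \eqref{eq:S2} gives \eqref{eq:Bd}. Finally, take $\varphi_{(I,J')}=\psi_I$. By \eqref{eq:S3}, $T\varphi=m+1$ on all of $X$, which has total mass $2^m$, while $\sum_b\varphi_b^p\sigma_b=(m+1)2^m$. Hence $\|T\|\ge(m+1)^{1/p'}$.
\end{proof}

\end{document}
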